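# Stationary Markov fields on the line: arbitrary state spaces and a sharp finite threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandgotia, Han, Marcus, Meyerovitch and Pavlov proved that every stationary finite-valued Markov random field on $\mathbb Z$ is a Markov chain. We strengthen this in two ways. First, the conclusion holds on any standard Borel space, in discrete or continuous time, provided one three-dimensional marginal has a density. This covers all countable alphabets, and "three" cannot be replaced by "two". Second, on $k$ letters the Markov field property is needed only on intervals of span at most $k^2-k+1$. This is optimal for $k=2,3$. For $k\ge1000$ the exact threshold is $(k-1)^2+1$.

## 1. Introduction

Let $T=\mathbb Z$ or $\mathbb R$, and let $X=(X_t)_{t\in T}$ take values in a standard Borel space $S$. For $s<t$ consider the property

> $M(s,t)$: the families $(X_u)_{u\in(s,t)}$ and $(X_u)_{u\notin(s,t)}$ are conditionally independent given $(X_s,X_t)$.

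The process is a *Markov field* (or reciprocal process) if $M(s,t)$ holds for all $s<t$. It is a *Markov field up to span $N$* if $M(s,t)$ holds whenever $t-s\le N$. It is *Markov* if, for each $t$, its past and future are conditionally independent given $X_t$. Every Markov process is a Markov field.

### Previous results

The strongest converses I know of for stationary processes are the following.

* **Finite alphabets.** Chandgotia, Han, Marcus, Meyerovitch and Pavlov [1] proved that every stationary finite-valued Markov field on $\mathbb Z$ is Markov. They also treat finite-valued right-continuous processes on $\mathbb R$. Their proof uses $M(s,t)$ on arbitrarily long intervals.
* **Countable alphabets with positivity.** Kesten [4], proving a conjecture of Spitzer [8], showed that the specification of a strictly positive matrix has at most one stationary Gibbs measure, and that this measure is a Markov chain.
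* **General spaces with irreducibility.** Papangelou [7] and Georgii [3, Theorems 10.25 and 10.35] treat specifications that have densities with respect to a reference measure and satisfy an irreducibility condition [3, Definition 10.23].

### New results

**Theorem A.** *Let $X$ be a stationary Markov field on $\mathbb Z$ or $\mathbb R$ with values in a standard Borel space. Suppose that, for some $t_1<t_2<t_3$ and some $\sigma$-finite measure $\lambda$, the law of $(X_{t_1},X_{t_2},X_{t_3})$ is absolutely continuous with respect to $\lambda^{\otimes3}$. Then $X$ is Markov.*

*In particular, every stationary Markov field with countably many values is Markov.*

No positivity, irreducibility, ergodicity or path regularity is assumed. Theorem A therefore contains the Markov conclusion of each result above. Densities for pairs do not suffice, even for a mixing, pairwise independent process (Example 1).

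It is stated in [1] and [2], with reference to [3, 11.33], that stationary countable-valued counterexamples exist. Theorem A shows that they do not; in the fully supported case this already follows from [4, 8]. Here it matters that the measure itself is stationary, and not merely its specification.

For $k\ge2$, let $N_*(k)$ be the least $N$ with the following property: every stationary process on $\mathbb Z$ that takes at most $k$ values and is a Markov field up to span $N$ is Markov. The theorem of [1] does not assert that such an $N$ exists.

**Theorem B.** *For every $k\ge2$,*
$$(k-1)^2+1\ \le\ N_*(k)\ \le\ k^2-k+1 .$$
*Moreover $N_*(2)=3$, $N_*(3)=7$, and*
$$N_*(k)=(k-1)^2+1\qquad\text{for all }k\ge1000 .$$

The constant $1000$ is not optimized. I do not determine the exact value for $4\le k<1000$.

**Sources of ideas.** Exchanging parts of two independent copies of a Markov field goes back to van den Berg [9], and [1] uses recurrence of the product system to study supports. Lexicographically least representatives are used in a related way by Ormes and Pavlov [6]. The first example in Section 3 uses Wielandt's digraph [10]. Lemma 7 adapts the classical shortest-cycle proof of Wielandt's bound for primitive matrices.

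## 2. Proof of Theorem A

The idea is to take two copies of $X$ that agree at time $0$. If they also agree at a later time, their paths in between can be exchanged. We express this later agreement by a density, and then remove it with the ergodic theorem.

**Setup.** By stationarity, assume that the three times are $-r<0<r'$. Fix a finite set $J\subset T\cap(0,\infty)$ containing $r'$. It suffices to prove that
$$U=(X_t)_{t\le0}\quad\text{and}\quad V=(X_t)_{t\in J}$$
are conditionally independent given $X_0$.

This can be tested on finitely many coordinates of $U$ at a time. We may therefore replace $T$ by a countable subgroup containing the relevant times. Take $X$ to be the coordinate process on the standard Borel space $\Omega=S^T$, with law $\mu$. Let $\pi$ be the law of $X_0$, and let $\mu^x$ be a regular conditional law given $X_0=x$. Fix $h\in T$ with $h>r+\max J$.

A probability measure that has a density with respect to a product of two $\sigma$-finite measures also has one with respect to the product of its marginals. Hence the conditional law of $X_0$ given $(X_{-r},X_{r'})=(u,v)$ has the form $\gamma(y;u,v)\,\pi(dy)$, with $\gamma\ge0$ jointly measurable. Put
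$$\gamma_t(y,\omega)=\gamma(y;\omega_{t-r},\omega_{t+r'}),\qquad \mathcal O_t=\sigma\big(X_u:u\notin(t-r,t+r')\big).$$
By $M(t-r,t+r')$, for measurable $f\ge0$ and $\mathcal O_t$-measurable $F\ge0$,
$$\mathbb E[F f(X_t)]=\int f(y)\,\mathbb E[F\,\gamma_t(y,\cdot)]\,\pi(dy).\tag{1}$$

On $\Omega^2$ define
$$m=\int\mu^x\otimes\mu^x\,\pi(dx),\qquad q_t(\omega,\omega')=\int\gamma_t(y,\omega)\gamma_t(y,\omega')\,\pi(dy).$$
By (1), each $\mathcal O_0$-measurable $F\ge0$ satisfies $\mu^x(F)=\mathbb E[F\gamma_0(x,\cdot)]$ for $\pi$-almost every $x$. Tonelli's theorem, applied to rectangles, gives
$$m=q_0\cdot(\mu\otimes\mu)\quad\text{on }\mathcal O_0\otimes\mathcal O_0.\tag{2}$$
In particular $q_0\in L^1(\mu\otimes\mu)$.

Using primes for the second copy, write
$$Z=(U,V,U',V'),\qquad \tilde Z=(U,V',U',V).$$
We shall show that $Z$ and $\tilde Z$ have the same law under $m$.

**Step 1: a weighted exchange identity.** We claim that for $n\ge1$ and measurable $\Phi\ge0$,
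$$\int\Phi(Z)\,q_{nh}\,dm=\int\Phi(\tilde Z)\,q_{nh}\,dm.\tag{3}$$
Put $t=nh$ and define
$$Q_{xy}(B)=\int 1_B(U,V)\,\gamma_t(y,\cdot)\,d\mu^x .$$
The pair $(U,V)$ is $\mathcal O_t$-measurable. By (1), the joint law of $(X_0,X_t,(U,V))$ is therefore $\pi(dx)\pi(dy)Q_{xy}$.

Consequently, for $\pi\otimes\pi$-almost every $(x,y)$, the measure $Q_{xy}$ is either zero or a finite multiple of the conditional law of $(U,V)$ given $X_0=x$, $X_t=y$. By $M(0,t)$, that law is a product measure. Thus $Q_{xy}\otimes Q_{xy}$ is invariant under exchanging $V$ and $V'$. By Tonelli's theorem, the left side of (3) equals
$$\iint(Q_{xy}\otimes Q_{xy})(\Phi)\,\pi(dx)\pi(dy).$$
This proves (3).

**Step 2: averaging the weights.** Define, pointwise on $\Omega^2$,
$$c=\liminf_{n\to\infty}\frac1n\sum_{j=1}^n q_{-jh}.$$
This is a function of $(U,U')$ alone. Both $c$ and the functions $q_{jh}$, $j\in\mathbb Z$, are $\mathcal O_0\otimes\mathcal O_0$-measurable.

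The simultaneous shift by $h$ preserves $\mu\otimes\mu$ and has the same invariant $\sigma$-algebra $\mathcal I$ as its inverse. By the ergodic theorem, $c=\mathbb E_{\mu\otimes\mu}[q_0\mid\mathcal I]$ almost everywhere, and
$$\frac1n\sum_{j=1}^nq_{jh}\longrightarrow c\quad\text{in }L^1(\mu\otimes\mu).\tag{4}$$
By (2), $c<\infty$ holds $m$-almost surely. Also
$$m(c=0)=\int_{\{c=0\}}q_0\,d(\mu\otimes\mu)=\int_{\{c=0\}}c\,d(\mu\otimes\mu)=0.$$

Since $r'\in J$, the function $q_0$ depends only on $Z$. It is finite $m$-almost surely, so $q_0=\kappa(Z)$ $m$-almost surely for an everywhere finite measurable $\kappa$. By (2), for each $K<\infty$ the convergence (4) also holds in $L^1(m)$ on the set $\{q_0\le K\}$.

Suppose that $\Phi\ge0$ is bounded, and that $\Phi(z)=0$ unless both $\kappa(z)\le K$ and $\kappa(\tilde z)\le K$. Then $\Phi(Z)$ and $\Phi(\tilde Z)$ both vanish $m$-almost surely outside $\{q_0\le K\}$. Averaging (3) gives
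$$\int\Phi(Z)\,c\,dm=\int\Phi(\tilde Z)\,c\,dm.\tag{5}$$
By monotone convergence, (5) holds for every measurable $\Phi\ge0$.

**Step 3: removing the weight.** The exchange does not alter $c$, so we may apply (5) to $\Phi\,1_{\{0<c<\infty\}}/c$. Hence $Z$ and $\tilde Z$ have the same law under $m$. For bounded measurable $f,g$ this gives
$$\mathbb E[f(U)g(V)]=\int f(U)g(V')\,dm=\mathbb E\big[f(U)\,\mathbb E[g(V)\mid X_0]\big].$$
Thus $\mathbb E[g(V)\mid U]=\mathbb E[g(V)\mid X_0]$, as required. For countable $S$, take $\lambda$ to be counting measure. ∎

**Example 1 (pairs do not suffice).** Let $S$ be the compact dual of the discrete group $\mathbb Q$. Multiplication by a nonzero integer is an automorphism of $S$ and preserves Haar measure. Let $X_0,X_1$ be independent and Haar distributed, and extend in both directions by
$$X_{n+1}=X_n+X_{n-1}.$$
This process is stationary because $(x,y)\mapsto(y,x+y)$ is an automorphism of $S^2$. It is mixing because the dual automorphism of $\mathbb Q^2$ has no nonzero periodic point.

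For $n\ge1$ we have $X_n=F_{n-1}X_0+F_nX_1$, where the Fibonacci number $F_n$ is nonzero. So $X_0$ and $X_n$ are independent, and together they determine the whole process. Hence $X$ is a pairwise independent Markov field. It is not Markov, since $X_2$ is independent of $X_1$ but determined by $(X_0,X_1)$.

Theorem A also gives a uniqueness statement without irreducibility.

**Corollary 2.** *Let $\mu\ne\nu$ be stationary ergodic Markov fields on $\mathbb Z$ whose three-dimensional marginals have densities as in Theorem A. Suppose that, for each interval, they have a common version of the conditional law of the interior given the endpoints. Then their one-site marginals are mutually singular.*

*Proof.* The measure $(\mu+\nu)/2$ is a stationary Markov field, so it is Markov by Theorem A. The ergodic theorem supplies a past event and a future event, each of $\mu$-measure one and $\nu$-measure zero. Under $(\mu+\nu)/2$ these events are almost surely equal and conditionally independent given $X_0$. Their conditional probability given $X_0$ is therefore $0$ or $1$. So they agree almost surely with an event $\{X_0\in B\}$. ∎

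## 3. Words, and the lower bounds in Theorem B

From now on $\mu$ is a stationary measure on $\Sigma^{\mathbb Z}$, where $|\Sigma|=k\ge2$. Put
$$W=(k-1)^2+1.$$

A word $w=w_0\cdots w_n$ has *span* $n$. It is *allowed* if $\mu(w)>0$. A *factor* is a block of consecutive letters. Two words are *parallel* if they have the same span, the same first letter and the same last letter.

For parallel allowed words, write $w\approx w'$ if
$$\frac{\mu(uwv)}{\mu(w)}=\frac{\mu(uw'v)}{\mu(w')}\qquad\text{for all words }u,v,\text{ possibly empty}.$$
This is an equivalence relation. Two facts follow directly from the definitions.

* **(F1)** $M(0,n)$ holds if and only if all parallel allowed words of span $n$ are equivalent.
* **(F2)** If $w\approx w'$ and $uwv$ is allowed, then $uw'v$ is allowed and $uwv\approx uw'v$.

Suppose that $\mu$ is carried by finitely many periodic sequences. Suppose also that, for any two of them, every finite maximal interval of disagreement has at least $N$ points. Then parallel allowed words of span at most $N$ are equal, so $\mu$ is a Markov field up to span $N$. If $\mu$ is not Markov, it follows that $N_*(k)\ge N+1$.

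**All $k$.** Take an equal mixture of the invariant measures on the orbits of
$$(0\,1\cdots(k-1))^\infty\quad\text{and}\quad(0\,1\cdots(k-2))^\infty .$$
Distinct sequences in the same orbit disagree everywhere. By the Chinese remainder theorem, sequences in different orbits agree at exactly $k-1$ positions modulo $k(k-1)$. These positions are consecutive, so the intervals of disagreement have $(k-1)^2$ points.

The measure is not Markov: the letter $k-2$ has two successors, and the past determines which one occurs. Thus $N_*(k)\ge W$.

**The case $k=2$.** For the orbit of $(001)^\infty$, the intervals of disagreement have two points. The letter $0$ has two successors, so this periodic process is not Markov. Thus $N_*(2)\ge3$.

**The case $k=3$.** Take the orbit of $x=(abcaabcbc)^\infty$, with positions in a period numbered $0,\dots,8$. For $d=1,2,3,4$, the sets $\{i\bmod9:x_i=x_{i+d}\}$ are
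$$\{3\},\qquad\{5,6\},\qquad\{7,8,0\},\qquad\{0,1,2\}.$$
The sets for $-d$ are translates of these. All intervals of disagreement therefore have at least six points. The letter $a$ has two successors, so the process is not Markov. Thus $N_*(3)\ge7$.

## 4. Rigid sequences

For the upper bounds, we assume throughout Sections 4 and 5 that one of the following holds:

* **(i)** $N=k^2-k+1$;
* **(ii)** $k\ge1000$ and $N=W$.

In both cases $N\ge W$.

Call $x\in\Sigma^{\mathbb Z}$ *$N$-rigid* if any two parallel factors of $x$ of span at most $N$ are equal. Call it *recurrent* if every factor occurs infinitely often in both directions.

**Lemma 3.** *A recurrent $N$-rigid sequence is periodic, and no letter repeats within its least period.*

*Proof.* We may assume that $x$ uses all $k$ letters. Indeed, if it uses $k'<k$ letters, then $k'^2-k'+1\le W$, and case (i) for $k'$ applies. The case of one letter is trivial.

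**Step 1: periodicity.** Let $p(n)$ be the number of factors with $n$ letters. Then $p(1)=k$, and rigidity gives $p(N+1)\le k^2$. By the Morse–Hedlund theorem [5], $p$ is nondecreasing, and if $p(n+1)=p(n)$ then $x$ is periodic with least period $p(n)$.

Suppose that $p(n+1)>p(n)$ for all $1\le n\le N$. In case (i) this gives $p(N+1)\ge k^2+1$, which is impossible.

In case (ii) we have
$$\sum_{n=1}^N\big(p(n+1)-p(n)-1\big)\le k^2-k-W=k-2.$$
Hence some $n\le k-1$ satisfies $p(n+1)=p(n)+1$, and $p(n)<3k$. Exactly one $n$-letter factor $w$ has two right extensions, and all the others have one.

Starting at the end of an occurrence of $w$, read to the end of the next occurrence. The word read is determined by its first letter. So there are exactly two such words, $y$ and $z$, and their first letters differ. No $n$-letter factor is met twice on the way, since otherwise $w$ would never return. Thus $y$ and $z$ have at most $p(n)$ letters each.

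By recurrence both are used infinitely often, so both $wyz$ and $wzy$ occur. These words are distinct, begin and end with $w$, and have the same span, which is less than $7k\le N$. This contradicts rigidity.

Hence $x$ is periodic, with least period $L\le k^2$. If $L=k$ we are done. Assume $L>k$, and regard positions as elements of $\mathbb Z/L\mathbb Z$.

**Step 2: counting agreements.** For $d\ne0$ put
$$A_d=\{i:x_i=x_{i+d}\}.$$
This is a proper subset of $\mathbb Z/L\mathbb Z$. If it is nonempty, rigidity shows that every maximal arc of its complement has at least $N$ points. Some $A_d$ is nonempty because $L>k$. Therefore $R:=L-N\ge1$, and $|A_d|\le R$ for all $d\neq0$.

Let $n_b$ be the number of occurrences of the letter $b$ in a period. By Cauchy–Schwarz,
$$\frac{L(L-k)}k\le\sum_bn_b(n_b-1)=\sum_{d\ne0}|A_d|<LR.$$
Substituting $L=N+R$ gives $N-k<(k-1)R$.

In case (i) this forces $R\ge k$ and so $L\ge k^2+1$, a contradiction. **This proves case (i).**

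In case (ii) we have $N-k=(k-1)(k-2)$, so $R\ge k-1$. Together with $L\le k^2$, this gives
$$k^2-k<L\le k^2,\qquad R<2k.\tag{6}$$
Since $L<2N$, each nonempty $A_d$ is a single arc.

**Step 3: a letter meeting most of the arcs.** Call two positions *far* if their cyclic distance is at least $R$. No $A_d$ contains two far positions.

Let $d$ be far from $0$; such $d$ exist by (6). The pairs $(x_i,x_{i+d})$ are all distinct, since equality at $i\neq j$ would put both $i$ and $i+d$ in $A_{j-i}$. Hence $n_b\le k$ for every $b$.

By (6), some letter $a$ has $n_a=k$. Fix such a letter. The $k$ letters $x_{i+d}$ with $x_i=a$ are distinct, so one of them is $a$. Thus $A_d$ contains an occurrence of $a$ whenever $d$ is far from $0$.

For a position $t$ with $x_t\ne a$, let $\alpha(t)$ and $\beta(t)$ be the distances to the previous and the next $a$. Since each $A_d$ is an arc, we obtain the following.

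> $(*)$ If $s,t$ are far occurrences of the same letter $b\ne a$, then $A_{t-s}$ contains $[s-\alpha(s),s]$ or $[s,s+\beta(s)]$. In the first case $\alpha(t)=\alpha(s)$, and in the second $\beta(t)=\beta(s)$.

**Step 4: repeated letters are clustered.** The occurrences of $a$ divide the circle into $k$ *gaps*. Let $\Gamma$ be the set of letters $b\ne a$ that occur at least twice in some gap. We claim that the occurrences of each $b\in\Gamma$ are covered by four arcs of at most $R$ points.

Let $j$ and $j'=j+e$ be occurrences of $b$ in one gap, in this order. They differ in both $\alpha$ and $\beta$, so by $(*)$ they are not far. The positions at distance less than $R$ from $j$ or $j'$ are therefore covered by three arcs of at most $R$ points.

Let $t$ be an occurrence of $b$ far from both $j$ and $j'$.

* If $A_{t-j}$ contained $j'$, then $x_{t+e}=b$, so $A_e$ would contain the far positions $j$ and $t$. Hence $(*)$ gives $\alpha(t)=\alpha(j)$.
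* If $A_{t-j'}$ contained $j$, then $x_{t-e}=b$, so $A_e$ would contain the far positions $j$ and $t-e$. Hence $(*)$ gives $\beta(t)=\beta(j')$.

It follows that $t-\alpha(j)\in A_g$, where $g=\alpha(j)+\beta(j')$ satisfies $0<g<L$. So all such $t$ lie in one further arc of at most $R$ points. This proves the claim.

By Cauchy–Schwarz, each $b\in\Gamma$ has at least $(n_b^2-4n_b)/8$ unordered pairs of occurrences at distance less than $R$. The total number of such pairs, over all letters, is at most $\sum_{d=1}^{R-1}|A_d|<4k^2$.

Put $\sigma=\sum_{b\in\Gamma}n_b$. Since $n_b\le k$ and $\sum_b(k-n_b)=k^2-L<k$, we have $\sum_{b\in\Gamma}n_b^2\ge k\sigma-k^2$. Therefore $(k-4)\sigma\le33k^2$, and
$$\sigma\le34k.\tag{7}$$

**Step 5: the gap lengths.** Let $g_1,\dots,g_k$ be the distances between successive occurrences of $a$. A letter outside $\Gamma$ occurs at most once in each gap, so $\sum_i(g_i-k)_+\le\sigma$. By (6) and (7),
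$$\sum_i|g_i-k|=2\sum_i(g_i-k)_++(k^2-L)\le69k.\tag{8}$$

The left endpoints of the gaps of length $g$ lie in the arc $A_g$, which has fewer than $2k$ points. They are at least $g$ apart along that arc. So each value $g\ge2k/3$ occurs at most three times among the $g_i$.

For $1\le t\le150$, it follows that at most $3(2t-1)$ indices satisfy $|g_i-k|<t$. Hence
$$\sum_i|g_i-k|\ge\sum_{t=1}^{150}\big(k-3(2t-1)\big)=150k-67500.$$
This contradicts (8) for $k\ge1000$. ∎

## 5. The upper bounds in Theorem B

Let $\mu$ be a stationary Markov field up to span $N$, with $N$ as in (i) or (ii). By (F1) and (F2), we have a **replacement rule**: an allowed word stays allowed when a factor of span at most $N$ is replaced by a parallel allowed word.

Let $G$ be the digraph whose vertices are the allowed letters and whose edges are the allowed two-letter words. We identify walks with their vertex words. A *cycle* means a simple directed cycle, possibly a loop. Call a cycle *good* if every finite walk along it is allowed.

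**Lemma 4.** *Every edge $e$ of $G$ lies on a good cycle.*

*Proof.* Order the words of each span as follows: words with more occurrences of $e$ come first, and ties are broken lexicographically. Replacing a factor by an earlier parallel word makes the whole word earlier.

Let $w^{(n)}$ be the first allowed word of span $n$. By the replacement rule, each of its factors of span at most $N$ is first among the allowed words parallel to that factor. So any two parallel words of span at most $N$, each a factor of some $w^{(n)}$, are equal.

The expected number of occurrences of $e$ in $X_0\cdots X_n$ is $n\mu(e)$, so $w^{(n)}$ has at least that many. Pass to a subsequence along which the frequency of every word in $w^{(n)}$ converges. The limits define a stationary measure $\nu$ with $\nu(e)\ge\mu(e)>0$.

Every word of positive $\nu$-measure is a factor of some $w^{(n)}$. Thus $\nu$-almost every sequence is $N$-rigid. By Poincaré's theorem, $\nu$-almost every sequence is also recurrent. Choose a sequence that has both properties, contains $e$, and has only factors of positive $\nu$-measure. By Lemma 3 it runs around a cycle. All its factors are allowed, so this cycle is good. ∎

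**Lemma 5.** *Let $x,x'$ be bi-infinite walks along cycles of $G$, with $x_0=x'_0$. Then successive times at which they agree are at most $W$ apart.*

*Proof.* Let the cycle lengths be $p\le q\le k$. The set of agreement times contains $0$ and has period $\operatorname{lcm}(p,q)$.

If $p=q$, this period is at most $k\le W$. If $p<q$ and $\gcd(p,q)\ge2$, it is at most $k(k-1)/2\le W$.

Otherwise $p<q$ are coprime. The cycles have $s\ge p+q-k$ common vertices. By the Chinese remainder theorem, these give $s$ distinct agreement times modulo $pq$. Successive agreement times therefore differ by at most
$$pq-s+1\le(p-1)(q-1)+k\le(k-2)(k-1)+k=W.\qquad∎$$

**Lemma 6.** *Every finite walk in $G$ is allowed.*

*Proof.* We prove a stronger statement by induction on the span of a walk $w$: if $C$ is a good cycle through the last vertex of $w$, then $w$ continued along $C$ for any number of steps is allowed. For span $0$ this is the definition of a good cycle.

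For positive span, Lemma 4 gives a good cycle $C'$ containing the last edge of $w$. Apply the induction hypothesis to $C'$ and to $w$ with its last vertex removed. It shows that $w$ continued along $C'$ for $j|C||C'|$ steps is allowed, for every $j\ge1$.

Compare this continuation with the continuation along $C$ for the same number of steps. They agree at both ends. By Lemma 5, their agreement times cut them into pairs of parallel words of span at most $W\le N$. These words are allowed because both cycles are good. Replacing them one at a time shows that $w$ continued along $C$ is allowed. ∎

**Lemma 7.** *Any two parallel walks in $G$ are equivalent.*

*Proof.* We use induction on the span $n$. All walks are allowed by Lemma 6, so (F1) covers $n\le N$. Let $n>N$, so that $n-2\ge(k-1)^2$.

By induction and (F2), parallel walks of span $n$ are equivalent if they share their first edge or their last edge. So consider parallel walks $w,w'$ with $w_1\ne w'_1$.

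Every edge of $G$ lies on a cycle, so both walks lie in one strongly connected component $H$. Let $H$ have $h\le k$ vertices, and let $C$ be a shortest cycle in $H$, of length $\ell$. Then $\ell\le h-1$. Otherwise $C$ would contain every vertex of $H$, and an edge out of $w_0$ not belonging to $C$ would give a shorter cycle.

At most one vertex of $H$ has directed distance at least $h-\ell$ to $C$. Indeed, if there is such a vertex, each of the distances $1,\dots,h-\ell$ occurs, and there are only $h-\ell$ vertices outside $C$. After interchanging $w$ and $w'$ if necessary, there is therefore a walk of span $\delta\le h-\ell-1$ from $w_1$ to some $u\in C$. Put
$$v=w'_{n-1},\qquad m=n-2-\delta .$$
Then
$$m\ge(h-1)^2-(h-\ell-1)=(h-1)(h-2)+\ell\ge(h-1)\ell.\tag{9}$$

We claim that there is a walk of span exactly $m$ from $u$ to $v$. Let $d$ be the period of $H$, which divides $\ell$. In a strongly connected digraph of period $d$, the spans of walks between two given vertices lie in one residue class modulo $d$ and include all large members of that class.

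There are walks from $w_0$ to $u$ of span $1+\delta$ and from $w_0$ to $v$ of span $n-1$. So the class for walks from $u$ to $v$ is that of $m$. Hence some walk from $u$ to $v$ has span congruent to $m$ modulo $\ell$.

A shortest such walk never repeats a pair (vertex, time modulo $\ell$). Its span is therefore at most $h\ell-1$, which is less than $m+\ell$ by (9). Being congruent to $m$, the span is at most $m$. Adding turns around $C$ at the start proves the claim.

Now let $w''$ go from $w_0$ to $w_1$, then to $u$ in $\delta$ steps, then to $v$ in $m$ steps, and finally to $w'_n$. This walk is parallel to $w$ and $w'$. It shares its first edge with $w$ and its last edge with $w'$. Therefore $w\approx w''\approx w'$. ∎

**Proof of Theorem B.** Every allowed word is a walk in $G$. By Lemma 7 and (F1), $\mu$ satisfies $M(0,n)$ for every $n$. It is thus a stationary Markov field, and it is Markov by Theorem A.

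Case (i) gives $N_*(k)\le k^2-k+1$ for all $k\ge2$. Case (ii) gives $N_*(k)\le(k-1)^2+1$ for $k\ge1000$. Section 3 supplies the stated lower bounds. ∎
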